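\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\GP}{P_n^{\al,\bt,M,N}(x)}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\left(\left.
\genfrac{}{}{0pt}{}{#3}{#4}\right|1\right)}

\begin{document}

\title{A short proof of the differential equation for\\
generalized Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Koekoek and R.~Koekoek proved that the polynomials orthogonal with respect
to a Jacobi weight with point masses $M$ and $N$ at the endpoints satisfy a
unique differential equation which is obtained from the Jacobi equation by
adding terms proportional to $M$, $N$ and $MN$. They also determined its
coefficients and its order. We give a short proof of this whole theorem, for
all $\al>-1$ and $\bt>-1$. The differential operator is written as a sum of
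orthogonal projections weighted by Gram determinants, in which a point mass
changes only one entry. The coefficients and the order then follow from one
triangular matrix which commutes with the Jacobi operator. No inversion
formula is needed, and the only sums to be evaluated are telescoping.
\end{abstract}

\begin{tabular}{ll}
Keywords : & Generalized Jacobi polynomials, Differential equations,\\
 & Gram determinants.\\[2mm]
\multicolumn{2}{l}{2020 Mathematics Subject Classification :
Primary 33C47 ; Secondary 33C45, 34A35.}
\end{tabular}

\section{Introduction}

Let $\al>-1$, $\bt>-1$, $M\ge0$ and $N\ge0$. The generalized Jacobi
polynomials $\{\GP\}_{n=0}^{\infty}$ of T.H.~Koornwinder \cite{Koorn} are the
orthogonal polynomials for the weight
\begin{equation}\label{weight}
\frac{\Gamma(\al+\bt+2)}{2^{\al+\bt+1}\Gamma(\al+1)\Gamma(\bt+1)}
(1-x)^{\al}(1+x)^{\bt}+M\delta(x+1)+N\delta(x-1)
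\end{equation}
on $[-1,1]$. In \cite{KK} J.~Koekoek and R.~Koekoek showed that $y(x)=\GP$
satisfies exactly one equation of the form
\begin{align}\label{DV}
&M\sum_{i=0}^{\infty}a_i\,y^{(i)}(x)+N\sum_{i=0}^{\infty}b_i\,y^{(i)}(x)
+MN\sum_{i=0}^{\infty}c_i\,y^{(i)}(x)\nonumber\\
&\qquad+(1-x^2)y''(x)+[\bt-\al-(\al+\bt+2)x]y'(x)+n(n+\al+\bt+1)y(x)=0.
\end{align}
They took existence and uniqueness from a general theorem of H.~Bavinck
\cite{Bav2}; for one mass see also \cite{Bav1} and \cite{JKY}. They obtained
the coefficients from Koornwinder's explicit representation by means of the
Jacobi inversion formula, a matrix inversion and a well-poised ${}_5F_4$ sum,
and the order by transforming hypergeometric series.

The cases of finite order have since been treated in other ways. In
\cite{Bav3} H.~Bavinck wrote the three operators in the first line of
(\ref{DV}) as products of second order operators; see also the account in
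\cite[section 2]{Mar2}. In \cite{Mar1} and \cite{Mar2} C.~Markett found
elementary expressions for them. He also proved that the resulting operator is
symmetric with respect to (\ref{weight}), by integrating by parts repeatedly
and matching the boundary terms. This is the most direct earlier verification
of (\ref{DV}) known to us. It requires integer parameters and operators which
are given in advance, and it leaves aside the uniqueness and the hypergeometric
form of the coefficients. Finite order operators for wider classes of
polynomials were constructed in \cite{GY} and \cite{Iliev} by Darboux
transformations and in \cite{DI} by $\mathcal{D}$-operators.

In this paper we prove the complete result of \cite{KK} from two identities.
The first one, (\ref{mass}), is a cofactor expansion. It yields the equation
together with the structure of its three operators. The second one,
(\ref{key}), is an identity between quadratic polynomials. It yields the
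action of these operators on powers. Apart from that we use only the textbook
facts listed in section 3. In particular we need no formula for $\GP$.

Some ingredients are known. Our weights in (\ref{T}) reproduce the sums by
which the eigenvalues are expressed in \cite{Bav2}, and differences of
eigenvalues are tied to determinants in \cite{Iliev} and \cite{DI} too. The
eigenfunctions of the three separate operators occur in \cite{KK} and
\cite{Bav3}. The products in section 8 are those of \cite{Bav3}, and the
corresponding factorization of the eigenvalues is in \cite[section 9]{KK}.
What we add is the derivation of everything from (\ref{mass}) and the matrix
(\ref{F}).

\section{The main results}

In (\ref{DV}) the coefficients $a_0$, $b_0$ and $c_0$ are functions of
$(n,\al,\bt)$, while $a_i$, $b_i$ and $c_i$ with $i\ge1$ are functions of
$(\al,\bt,x)$. As in \cite{KK} the equation has to hold for all $n$, all
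$M\ge0$ and all $N\ge0$. We write $\Nz=\{0,1,2,\ldots\}$ and
\begin{equation}\label{gam}
\gamma_1=\al+\bt+2,\qquad
\gamma_2=\frac{(\al+\bt+2)^2(\al+\bt+3)(\al+\bt+4)}{(\al+1)(\bt+1)}.
\end{equation}

\medskip

{\bf Theorem} (J.~Koekoek and R.~Koekoek). {\em Let $\al>-1$ and $\bt>-1$.

{\rm(i)} The polynomials $\GP$ satisfy one and only one equation of the form
(\ref{DV}). In this equation $a_0=b_0=0$ for $n=0$, $c_0=0$ for $n=0,1$, and
otherwise
\begin{align}
a_0(n,\bt,\al)=b_0(n,\al,\bt)&=\gamma_1
\frac{(\al+3)_{n-1}(\al+\bt+3)_{n-1}}{(\bt+1)_{n-1}\,(n-1)!},\label{abnul}\\
c_0(n,\al,\bt)&=\gamma_2
\frac{(\al+\bt+4)_{n-2}(\al+\bt+5)_{n-2}}{(n-1)!\,(n-2)!}.\label{cnul}
\end{align}

{\rm(ii)} For $i\ge1$ we have
\begin{align}
b_i(\al,\bt,x)&=\gamma_1(-2)^i\sum_{\ell=0}^{i-1}
\frac{(\al+3)_{i-\ell-1}(-\al-2)_{i-\ell-1}}
{(\bt+1)_{i-\ell-1}\,(i-\ell)!\,(i-\ell-1)!\,\ell!}\nonumber\\
&\qquad\times\hyp{3}{2}{-\ell,\al+\bt+3,\al+i-\ell+2}{\bt+i-\ell,i-\ell+1}
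\left(\frac{x-1}{2}\right)^{\ell+1},\label{b}\\
a_i(\al,\bt,x)&=(-1)^ib_i(\bt,\al,-x).\label{a}
\end{align}
Further $c_1=0$, and $c_i=c_i^{(1)}+c_i^{(2)}$ for $i\ge2$, where
\begin{align}
c_i^{(2)}(\al,\bt,x)&=\frac{\gamma_2}{i}(x^2-1)(-2)^{i-2}\sum_{\ell=0}^{i-2}
\frac{(\al+3)_{i-\ell-2}(-\al-\bt-3)_{i-\ell-2}}
{[(i-\ell-1)!]^2\,(i-\ell-2)!\,\ell!}\nonumber\\
&\qquad\times
\hyp{4}{3}{-\ell,\al+\bt+5,\al+\bt+4,\al+i-\ell+1}{\al+3,i-\ell,i-\ell}
\left(\frac{x-1}{2}\right)^{\ell+1},\label{c2}\\
c_i^{(1)}(\al,\bt,x)&=(-1)^ic_i^{(2)}(\bt,\al,-x).\label{c1}
\end{align}

{\rm(iii)} For the indicated parameters the last nonzero members of the
sequences $\{a_i\}$, $\{b_i\}$ and $\{c_i\}$ are
\begin{align}
a_{2\bt+4}&=-\frac{(x^2-1)^{\bt+2}}{(\al+1)_{\bt+1}\,(\bt+2)!},
&&\bt\in\Nz,\label{atop}\\
b_{2\al+4}&=-\frac{(x^2-1)^{\al+2}}{(\bt+1)_{\al+1}\,(\al+2)!},
&&\al\in\Nz,\label{btop}\\
c_{2\al+2\bt+6}&=-\frac{\al+\bt+2}{(\al+1)(\bt+1)}\,
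\frac{(x^2-1)^{\al+\bt+3}}{(\al+\bt+1)!\,(\al+\bt+3)!},
&&\al,\bt\in\Nz.\label{ctop}
\end{align}
If $M^2+N^2>0$ the order of (\ref{DV}) is
\begin{equation}\label{order}
\begin{cases}
2\bt+4 & \text{if } M>0,\ N=0 \text{ and } \bt\in\Nz,\\
2\al+4 & \text{if } M=0,\ N>0 \text{ and } \al\in\Nz,\\
2\al+2\bt+6 & \text{if } M>0,\ N>0 \text{ and } \al,\bt\in\Nz,\\
\infty & \text{in all other cases.}
\end{cases}
\end{equation}}

Parts (i), (ii) and (iii) are proved in sections 6, 7 and 8 respectively.

\section{The classical Jacobi polynomials}

The facts in this section can be found in \cite[chapters 3 and 4]{Szego}.
Throughout we use the variable $t=(1-x)/2$. With $D=d/dx$ we have
$\partial=d/dt=-2D$ and $4t(t-1)=x^2-1$.

Let $u>-1$, $v>-1$ and $s=u+v+1$. The monic Jacobi polynomials
$p_n^{(u,v)}(t)$ are orthogonal on $[0,1]$ with respect to $t^u(1-t)^v$, with
squared norms
\begin{equation}\label{norm}
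h_n^{(u,v)}=\frac{n!\,\Gamma(n+u+1)\Gamma(n+v+1)\Gamma(n+s)}
{\Gamma(2n+s)\Gamma(2n+s+1)},\quad n+s>0.
\end{equation}
They are eigenfunctions, with the distinct eigenvalues $n(n+s)$, of
$$L^{(u,v)}=t(t-1)\partial^2+[(s+1)t-u-1]\partial.$$
For every integer $k$ this operator satisfies
\begin{equation}\label{Lpow}
L^{(u,v)}t^k=k(k+s)t^k-k(k+u)t^{k-1}.
\end{equation}
The second line of (\ref{DV}) consists of the terms
$n(n+\al+\bt+1)y-L^{(\al,\bt)}y$. For the reflection $(Rf)(t)=f(1-t)$ we have
\begin{equation}\label{refl}
Rp_n^{(u,v)}=(-1)^np_n^{(v,u)}\quad\text{and}\quad RL^{(u,v)}R=L^{(v,u)}.
\end{equation}
Finally, the orthogonal polynomials of any positive measure on $[0,1]$ with
infinite support have all their zeros in the open interval $(0,1)$.

\section{Some operator and summation formulas}

Every linear operator $X$ on the space of polynomials has a unique expansion
\begin{equation}\label{Taylor}
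X=\sum_{i=0}^{\infty}[X]_i(t)\,\partial^i,\quad\text{where}\quad
[X]_i(\xi)=\frac{1}{i!}\left.X(t-\xi)^i\right|_{t=\xi}.
\end{equation}
To get the expansion, apply $X$ to the Taylor series of a polynomial at $\xi$
and set $t=\xi$. To get uniqueness, apply any such expansion to $(t-\xi)^i$
and set $t=\xi$.

Let $u$, $v$ and $s$ be as in section 3 and let $m$ be a real number with
$q=s-m>0$. We define an operator $\Phi=\Phi_m^{(u,v)}$ by
\begin{equation}\label{F}
\Phi\,t^k=\sum_{j=0}^kF_{j,k}\,t^j,\qquad
F_{j,k}=\frac{(u+1)_k}{(q)_k}\,\frac{(-m)_{k-j}}{(k-j)!}\,
\frac{(m+1)_j(s)_j}{(u+1)_j\,j!}.
\end{equation}
We will show that
\begin{equation}\label{eig}
\Phi\,p_n^{(u,v)}=\varphi_n\,p_n^{(u,v)},\qquad
\varphi_n=\frac{(m+1)_n(s)_n}{(q)_n\,n!},\quad n=0,1,2,\ldots.
\end{equation}
Since $F_{n,n}=\varphi_n$ and the eigenvalues of $L^{(u,v)}$ are distinct, it
suffices to check that $\Phi$ commutes with $L^{(u,v)}$. By (\ref{Lpow}) this
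means that
$$(k-j)(k+j+s)F_{j,k}=k(k+u)F_{j,k-1}-(j+1)(j+u+1)F_{j+1,k},\quad 0\le j<k.$$
This relation is the identity
\begin{equation}\label{key}
(k-j-m-1)(k+j+s)=k(k+q-1)-(j+m+1)(j+s),
\end{equation}
which holds because $q=s-m$, multiplied by
$$\frac{(u+1)_k}{(q)_k}\,\frac{(-m)_{k-j-1}}{(k-j-1)!}\,
\frac{(m+1)_j(s)_j}{(u+1)_j\,j!}.$$
So (\ref{eig}) holds. We also have
\begin{equation}\label{tel}
\sum_{k=0}^n(2k+s-1)\frac{(m)_k(s-1)_k}{(q)_k\,k!}=(s-1)\varphi_n,
\end{equation}
since by (\ref{key}) with $j=k-1$ the term with index $k\ge1$ equals
$(s-1)(\varphi_k-\varphi_{k-1})$.

\section{The generalized Jacobi weight and its Gram determinants}

Let $\nu$ be a finite positive measure on $[0,1]$ with infinite support and
let $\langle f,g\rangle=\int fg\,d\nu$. For monic polynomials $e_i$ of degree
$i$ the Gram determinant
$\Delta_k(\nu)=\det(\langle e_i,e_j\rangle)_{i,j=0}^{k-1}$ does not depend on
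the choice of the $e_i$. Hence it is the product of the squared norms of the
first $k$ monic orthogonal polynomials $p_0,\ldots,p_{k-1}$ of $\nu$. Let
$\Pi_k$ be the orthogonal projection onto the polynomials of degree less than
$k$ and set
$$E_k(\nu)=\Delta_k(\nu)\,(I-\Pi_k),$$
with $\Delta_0=1$, $E_0=I$ and $E_{-1}=0$. Then
\begin{equation}\label{Ep}
E_k(\nu)p_n=\Delta_k(\nu)p_n\ \text{ for }\ 0\le k\le n
\qquad\text{and}\qquad E_k(\nu)p_n=0\ \text{ for }\ k>n.
\end{equation}
We will show that the addition of a mass at a point $z$ has the following
effect:
\begin{equation}\label{mass}
E_k(\nu+M\delta_z)=E_k(\nu)+M(t-z)E_{k-1}\big((t-z)^2\nu\big)\theta_z,
\qquad\theta_zf=\frac{f(t)-f(z)}{t-z}.
\end{equation}
This is clear for $k=0$. For $k\ge1$ we use Gram's formula
$$E_k(\nu)f=\begin{vmatrix}
\langle e_0,e_0\rangle&\cdots&\langle e_0,e_{k-1}\rangle&\langle e_0,f\rangle\\
\vdots&&\vdots&\vdots\\
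\langle e_{k-1},e_0\rangle&\cdots&\langle e_{k-1},e_{k-1}\rangle&
\langle e_{k-1},f\rangle\\
e_0(t)&\cdots&e_{k-1}(t)&f(t)\end{vmatrix},$$
which holds because the determinant is orthogonal to $e_0,\ldots,e_{k-1}$ and
differs from $\Delta_k(\nu)f$ by a polynomial of degree less than $k$. Both
sides of (\ref{mass}) annihilate constants, so we may assume that $f(z)=0$,
that is $f=(t-z)\theta_zf$. Choose $e_i=(t-z)^i$. Then the mass changes only
the upper left entry, which increases by $M$. The cofactor of that entry is
$t-z$ times Gram's determinant for $E_{k-1}((t-z)^2\nu)\theta_zf$. This gives
(\ref{mass}).

In the variable $t$ the weight (\ref{weight}) is $\mu=w+M\delta_1+N\delta_0$,
where $w$ is the probability measure proportional to $t^{\al}(1-t)^{\bt}dt$.
We apply (\ref{mass}) first at $z=1$ and then at $z=0$. Since
$(t-1)^2\delta_0=\delta_0$ we find for $k\ge1$
\begin{align}\label{four}
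E_k(\mu)&=E_k(w)+M(t-1)E_{k-1}\big((t-1)^2w\big)\theta_1
+N\,t\,E_{k-1}\big(t^2w\big)\theta_0\nonumber\\
&\qquad+MN\,t(t-1)E_{k-2}\big(t^2(t-1)^2w\big)\theta_0\theta_1.
\end{align}

\section{Existence, uniqueness and the `eigenvalue' coefficients}

We define
\begin{equation}\label{T}
T=\sum_{k=1}^{\infty}\gamma_kE_k(\mu),\qquad
\gamma_k=\frac{2k+\al+\bt}{\Delta_k(w)}.
\end{equation}
This notation agrees with (\ref{gam}), because $\Delta_1(w)=1$ and
$\Delta_2(w)$ is the variance
$(\al+1)(\bt+1)/[(\al+\bt+2)^2(\al+\bt+3)]$ of $w$. By (\ref{Ep}) the sum
terminates on each polynomial, and the generalized Jacobi polynomials are
eigenfunctions of $T$.

Now we insert (\ref{four}) into (\ref{T}). The first term gives
$L^{(\al,\bt)}$, since $\sum_k\gamma_kE_k(w)$ multiplies $p_n^{(\al,\bt)}$ by
$\sum_{k=1}^n(2k+\al+\bt)=n(n+\al+\bt+1)$. Each of the other three terms
contains a sum $\sum_{k\ge0}\gamma_{k+d}E_k(w')$ with
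$w'=t^{u-\al}(1-t)^{v-\bt}w$. The values of $d$, $u$ and $v$ are listed in the
following table, which also fixes $m$ and names the operator
$\Phi_m^{(u,v)}$:
$$\begin{array}{|c||c|c|c|c|c|c||c|}
\hline
\text{term}&d&u&v&s&m&q&\Phi_m^{(u,v)}\\
\hline
M&1&\al&\bt+2&\al+\bt+3&\bt+2&\al+1&\Phi_A\\
N&1&\al+2&\bt&\al+\bt+3&\al+2&\bt+1&\Phi_B\\
MN&2&\al+2&\bt+2&\al+\bt+5&\al+\bt+3&2&\Phi_C\\
\hline
\end{array}$$
In each row $2d+\al+\bt=s-1$. So by (\ref{Ep}) the sum multiplies
$p_n^{(u,v)}$ by $\sum_{k=0}^n(2k+s-1)\rho_k$, where
$\rho_k=\Delta_k(w')/\Delta_{k+d}(w)$. We have $(s-1)\rho_0=\gamma_d$, and in
each row (\ref{norm}) gives
$$\frac{\rho_k}{\rho_{k-1}}=\frac{h_{k-1}^{(u,v)}}{h_{k+d-1}^{(\al,\bt)}}
=\frac{(k+m-1)(k+s-2)}{k(k+q-1)},\quad k\ge1.$$
Hence $\rho_k=\rho_0\,(m)_k(s-1)_k/[(q)_k\,k!]$, and by (\ref{tel}) the
multiplier is $\gamma_d\varphi_n$. In view of (\ref{eig}) the sum is therefore
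equal to $\gamma_d\Phi_m^{(u,v)}$. We conclude that
$T=L^{(\al,\bt)}+MA+NB+MNC$, where
\begin{equation}\label{ABC}
A=\gamma_1(t-1)\Phi_A\theta_1,\qquad B=\gamma_1\,t\,\Phi_B\theta_0,\qquad
C=\gamma_2\,t(t-1)\Phi_C\theta_0\theta_1.
\end{equation}

The coefficients of $t^n$ in $At^n$, $Bt^n$ and $Ct^n$ are
$\gamma_d\varphi_{n-d}$ for $n\ge d$ and zero for $n<d$. These are the numbers
$a_0$, $b_0$ and $c_0$ of (\ref{abnul}) and (\ref{cnul}). So the eigenvalue of
$T$ on $y=\GP$ is
$$\Lambda_n=n(n+\al+\bt+1)+Ma_0+Nb_0+MNc_0.$$
Since $A$, $B$ and $C$ annihilate constants, $(\Lambda_n-T)y=0$ is an equation
of the form (\ref{DV}), with
\begin{equation}\label{coef}
a_i=-(-2)^i[A]_i,\qquad b_i=-(-2)^i[B]_i,\qquad c_i=-(-2)^i[C]_i,\qquad i\ge1.
\end{equation}

It remains to prove uniqueness. Suppose that a linear operator $X$ with $X1=0$
has as eigenfunctions the orthogonal polynomials of both $\mu$ and
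$\mu+\delta_z$, where $z\in\{0,1\}$. Then $X$ is symmetric for both inner
products, and subtraction gives $(Xf)(z)g(z)=f(z)(Xg)(z)$. With $g=1$ we get
$(Xf)(z)=0$ for all $f$. No orthogonal polynomial vanishes at $z$, so all
eigenvalues are zero and $X=0$.

The difference of two equations of the form (\ref{DV}) states that the
polynomials $\GP$ are eigenfunctions of an operator $MA'+NB'+MNC'$, where
$A'$, $B'$ and $C'$ annihilate constants and are free of $M$ and $N$. The
choices $(M,N)=(1,0)$ and $(2,0)$ give $A'=0$, the choices $(0,1)$ and $(0,2)$
give $B'=0$, and then $(1,1)$ and $(2,1)$ give $C'=0$. The eigenvalues vanish
as well, so the two equations also share $a_0$, $b_0$ and $c_0$. Part (i) is
now proved.

\section{The computation of the remaining coefficients}

All coefficients come from those of $\Phi\theta_0$. By (\ref{Taylor}), the
binomial theorem and (\ref{F}) we have
$$[\Phi\theta_0]_i=\sum_{k=1}^i\frac{(-t)^{i-k}}{k!\,(i-k)!}
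\sum_{j=0}^{k-1}F_{j,k-1}\,t^j.$$
Put $\ell=i-k+j$ and $r=i-\ell-1$, so that $k=r+j+1$ and
$0\le j\le\ell\le i-1$. Then
\begin{align}\label{psi}
[\Phi\theta_0]_i&=\sum_{\ell=0}^{i-1}\frac{(-m)_r}{r!\,\ell!}(-t)^{\ell}
\sum_{j=0}^{\ell}\frac{(-\ell)_j(m+1)_j(s)_j\,(u+1)_{r+j}}
{(u+1)_j\,j!\,(q)_{r+j}\,(r+j+1)!}\nonumber\\
&=\sum_{\ell=0}^{i-1}\frac{(u+1)_r(-m)_r}{(q)_r\,(r+1)!\,r!\,\ell!}\,
\hyp{4}{3}{-\ell,s,m+1,u+r+1}{u+1,q+r,r+2}\left(\frac{x-1}{2}\right)^{\ell}.
\end{align}
As $\varphi_n$ is symmetric in $u$ and $v$, (\ref{refl}) and (\ref{eig}) show
that $R\Phi_m^{(u,v)}R=\Phi_m^{(v,u)}$. Moreover $R\theta_0R=-\theta_1$ and
$R\partial R=-\partial$. Hence
\begin{equation}\label{psirefl}
[\Phi_m^{(u,v)}\theta_1]_i(t)=(-1)^{i+1}[\Phi_m^{(v,u)}\theta_0]_i(1-t).
\end{equation}

By (\ref{ABC}) and (\ref{coef}) we have
$$b_i=\gamma_1(-2)^i(-t)[\Phi_B\theta_0]_i\quad\text{and}\quad
a_i=\gamma_1(-2)^i(1-t)[\Phi_A\theta_1]_i.$$
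For $\Phi_B$ the parameters $m+1$ and $u+1$ in (\ref{psi}) cancel, and we
obtain (\ref{b}). Then (\ref{psirefl}) gives (\ref{a}).

For the coefficients $c_i$ we use the rules
$$\theta_0\theta_1=\theta_1-\theta_0\quad\text{and}\quad
\theta_z[(t-\xi)g]=g+(z-\xi)\theta_zg,$$
which follow from the definition of $\theta_z$. They imply that
$\theta_0\theta_1[(t-\xi)g]=(1-\xi)\theta_1g+\xi\,\theta_0g$. With
$g=(t-\xi)^{i-1}$ we find from (\ref{Taylor}), (\ref{ABC}) and (\ref{coef})
$$c_i=\frac{\gamma_2}{i}(x^2-1)(-2)^{i-2}
\Big\{(t-1)[\Phi_C\theta_1]_{i-1}-t\,[\Phi_C\theta_0]_{i-1}\Big\},
\quad i\ge1.$$
For $i=1$ both terms vanish, since $\theta_z1=0$. For $i\ge2$ the second term
gives (\ref{c2}) by (\ref{psi}), and the first term gives (\ref{c1}) by
(\ref{psirefl}). This settles part (ii).

\section{The order of the equation}

First let $m$ be a positive integer. Since $s=q+m$ we have
$$\varphi_n=\frac{(n+1)_m(n+q)_m}{m!\,(q)_m}
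=\frac{1}{m!\,(q)_m}\prod_{k=1}^m\big[n(n+s)+k(s-k)\big].$$
By (\ref{eig}) the operator $\Phi$ is then the restriction to polynomials of
the differential operator
$$\Psi=\frac{1}{m!\,(q)_m}\prod_{k=1}^m\big[L^{(u,v)}+k(s-k)\big].$$
From (\ref{Lpow}) we get
$$\big[L^{(u,v)}+k(s-k)\big]t^{-k}=k(u-k)\,t^{-k-1}.$$
So if $u\in\{1,\ldots,m\}$, the factors with $k=1,\ldots,u$, applied in this
order, annihilate $1/t$. Hence $\Phi\theta_0f=\Psi(f/t)$ for every polynomial
$f$. By reflection, $\Phi\theta_1f=\Psi(f/(t-1))$ if $v\in\{1,\ldots,m\}$.
Using the table and $\theta_0\theta_1=\theta_1-\theta_0$ we can now write
(\ref{ABC}) as
$$Af=\gamma_1(t-1)\Psi_A\frac{f}{t-1},\qquad
Bf=\gamma_1\,t\,\Psi_B\frac{f}{t},\qquad
Cf=\gamma_2\,t(t-1)\Psi_C\frac{f}{t(t-1)},$$
for $\bt\in\Nz$, for $\al\in\Nz$ and for $\al,\bt\in\Nz$ respectively. Each
right-hand side is a differential operator of order $2m$ on $(0,1)$, with
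highest term
$$\frac{\gamma_d}{m!\,(q)_m}\,[t(t-1)]^m\partial^{2m}
=\frac{\gamma_d}{m!\,(q)_m}\,(x^2-1)^mD^{2m}.$$
The expansion (\ref{Taylor}) is unique. So the coefficients (\ref{coef})
vanish for $i>2m$, and for $i=2m$ the values in the table give (\ref{atop}),
(\ref{btop}) and (\ref{ctop}). Since $2\al+2\bt+6$ exceeds both $2\al+4$ and
$2\bt+4$, the three finite cases of (\ref{order}) follow.

In the remaining cases either $M>0$ and $\bt\notin\Nz$, or $N>0$ and
$\al\notin\Nz$. In the first case we look at the point $x=1$, that is $t=0$.
By (\ref{ABC}) all $b_i$ and $c_i$ with $i\ge1$ vanish there, so for $i\ge3$
the coefficient of $y^{(i)}$ in (\ref{DV}) takes the value $Ma_i(\al,\bt,1)$.
For $\Phi_A$ we have $q=u+1$, hence $F_{0,k}=(-\bt-2)_k/k!$. Since
$\theta_1t^i=1+t+\cdots+t^{i-1}$ we obtain
$$a_i(\al,\bt,1)=\gamma_1\frac{(-2)^i}{i!}\sum_{k=0}^{i-1}\frac{(-\bt-2)_k}{k!}
=\gamma_1\frac{(-2)^i}{i!}\,\frac{(-\bt-1)_{i-1}}{(i-1)!},$$
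where the sum telescopes. For $\bt>-1$ and $\bt\notin\Nz$ this is never zero,
so the order is infinite. In the second case the same argument applies at
$x=-1$, where $a_i$ and $c_i$ vanish and
$b_i(\al,\bt,-1)=(-1)^ia_i(\bt,\al,1)\ne0$. This proves part (iii) and
completes the proof of the theorem.

\section{Some remarks}

In \cite[section 8]{KK} the infinite order is inferred from the fact that
$a_i$ and $b_i$ are separately nonzero. The evaluation at an endpoint shows in
addition that $Ma_i$, $Nb_i$ and $MNc_i$ cannot cancel for special values of
$M$ and $N$. The same conclusion is contained in the much more general
classification by K.~Castillo and B.~Shapiro \cite{CS}, which we did not use.

The uniqueness refers to coefficients which are free of $M$ and $N$. For
particular masses there may be other equations of lower order, such as the one
found by R.~Koekoek in \cite{Sym} for $\bt=\al\in\Nz$ and $N=M$.

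Formula (\ref{mass}) uses no property of the Jacobi weight. Suppose that the
orthogonal polynomials of $\nu$ are eigenfunctions of an operator $L$ with
eigenvalues $\lambda_n$, where $\lambda_0=0$, and let $\mu$ arise from $\nu$ by
adding finitely many point masses. Then
$$\sum_{k=1}^{\infty}\frac{\lambda_k-\lambda_{k-1}}{\Delta_k(\nu)}\,E_k(\mu)$$
has the orthogonal polynomials of $\mu$ as eigenfunctions, has degree at most
one in each mass, and reduces to $L$ when all masses are zero.

\end{document}
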